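\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Artin Monoids are Semihyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finitely generated Artin monoid has a geodesic normal form which fellow travels under multiplication on both sides, and deduce that its Cayley graph carries an equivariant bicombing by quasi-geodesics. There is no restriction on the Coxeter matrix. The new ingredient is to truncate an element by taking the least common multiple of all its short prefixes. We also show that, already in type $\widetilde A_3$, the greedy normal form given by low elements does not have this two-sided property. Our normal form need not be a regular language, so we do not obtain biautomaticity.
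\end{abstract}
\maketitle

\section{Introduction}

Artin groups are expected to be non-positively curved in a combinatorial sense. Thurston \cite{ECHLPT} proved that braid groups are biautomatic, Charney \cite{Ch} extended this to all spherical types, and it is conjectured that every Artin group is biautomatic (see e.g.\ \cite[Conjecture 8]{BM}). The conjecture is known for several further classes, including large type and type FC \cite{HO1,HO2}. Its analogue for Coxeter groups is a theorem of Osajda--Przytycki \cite{OP}. In contrast, a recent preprint \cite{OAI} constructs an Artin group with no geometric CAT(0) action.

A biautomatic structure has two parts. The geometric part is a choice of quasi-geodesic paths that move by a bounded amount when \emph{either} endpoint does; this is the semihyperbolicity of Alonso--Bridson \cite{AB}. The other part asks that these paths be recognised by a finite automaton. In spherical type, both parts are first established in the Artin \emph{monoid} $M$, using the greedy normal form.

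For arbitrary type, the best general result on $M$ that we know is that of Dehornoy--Dyer--Hohlweg \cite{DDH}, who show that the low elements form a finite Garside family. The resulting greedy normal form is stable under multiplication on the left \cite{DDGKM}. This leaves the problem of whether $M$ has any normal form that is stable on both sides, and in this paper we solve it for all Coxeter matrices. Three difficulties arise.
\begin{enumerate}
\item The greedy normal form of \cite{DDH} need not be stable under multiplication on the right, even after reparametrisation (\ref{greedy fails}).
\item The argument in spherical type uses a finite generating set closed under both prefixes and right lcms. Outside type FC, there is no such set (\ref{no two-sided}).
\item For Coxeter groups, \cite{OP} compares paths on the two sides of a wall by reflecting one onto the other. The generators of $M$ are not involutions, so this symmetry is unavailable.
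\end{enumerate}

To state the results, write $S$ for the standard generators, $\Gamma$ for the undirected Cayley graph of $M$, and $d$ for its path metric. Let $\kappa$ be the maximal length of a low element. Given a positive word for $g\in M$, write $g(i)$ for the product of its first $i$ letters, with $g(i)=g$ once the word is exhausted.

\begin{thm}[\ref{words}]\label{words intro}
In every finitely generated Artin monoid $M$, we can choose a positive word for each element such that, for all $g\in M$, $s\in S$ and $i\geq0$,
\[
d\bigl(g(i),(gs)(i)\bigr)\leq4\kappa^2
\quad\mbox{and}\quad
d\bigl(s\cdot g(i),(sg)(i+1)\bigr)\leq4\kappa^2 .
\]
\end{thm}

Having control at both ends allows us to join any two vertices through their greatest common prefix. This gives our main result.

\begin{thm}[\ref{main}]\label{main intro}
The Cayley graph of every finitely generated Artin monoid is semihyperbolic. More precisely, there are uniform quasi-geodesic edge paths $\sigma_{x,y}$ from $x$ to $y$, equivariant under left multiplication, such that
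\[
d\bigl(\sigma_{x,y}(t),\sigma_{x',y'}(t)\bigr)\leq10\kappa^3\bigl(d(x,x')+d(y,y')\bigr)
\]
for all $x,y,x',y'\in M$ and all $t\geq0$.
\end{thm}

In particular all asymptotic cones of $\Gamma$ are contractible (\ref{cones}), and the Artin group satisfies a quadratic isoperimetric inequality on those loops that have a lower bound (\ref{area}).

The normal form is built from the \emph{truncations}
\[
g_k:=\mbox{the right lcm of all prefixes of $g$ of length at most $k$}.
\]
As in the normal forms of Cartier--Foata \cite{CF} and Niblo--Reeves \cite{NR}, independent parts of $g$ are read in parallel. However, a greedy normal form computes each step from the previous one, and so small discrepancies can accumulate. Each $g_k$ is instead defined directly from $g$, which makes the following estimates uniform in $k$.

\begin{thm}[\ref{key}]\label{key intro}
Consecutive truncations of $g$ differ by a low element. For every $s\in S$, the distances $d(g_k,(gs)_k)$ and $d(sg_k,(sg)_{k+1})$ are at most $\kappa^2$.
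\end{thm}

We stress two limitations. The words in \ref{words intro} need not form a regular language (\ref{not regular}), so our results fall short of biautomaticity of $M$. Further, \ref{main intro} concerns the monoid, and we do not prove that the Artin group is semihyperbolic.

\subsection{Outline of Paper}
In \S\ref{prelim} we recall divisibility in Artin monoids and the theorem of \cite{DDH}. In \S\ref{join meet} we estimate how joins and meets respond to small changes, and in \S\ref{trunc} we apply this to truncations. The main theorems and their corollaries are proved in \S\ref{proof}. Appendix~\ref{app}, which is not needed for these proofs, contains the counterexamples mentioned above.

\subsection{Conventions}
Throughout, $(m_{st})$ is a Coxeter matrix on a finite non-empty set $S$, with entries $\infty$ allowed. We write $W$, $M$ and $A$ for the associated Coxeter group, Artin monoid and Artin group.
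\begin{itemize}
\item The defining relations are homogeneous, and $\ell\colon M\to\mathbb N$ denotes the length homomorphism.
\item If $y=xu$ in $M$, then $x$ is a \emph{prefix} and $u$ is a \emph{suffix} of $y$. We write $x\leq y$ and $u=x^{-1}y$.
\item The graph $\Gamma$ has vertex set $M$, with an edge joining $x$ to $xs$ for each $s\in S$. Both $\ell$ and left multiplication are $1$-Lipschitz, and $d(x,y)=\ell(y)-\ell(x)$ whenever $x\leq y$.
\item Edge paths are parametrised by $\mathbb N$ at unit speed, and are constant after they end.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Divisibility}
The following is due to Brieskorn--Saito \cite{BS}.

\begin{thm}\label{BS}
The monoid $M$ is cancellative. Every non-empty subset has a greatest lower bound for $\leq$, and every subset with an upper bound has a least upper bound.
\end{thm}

We call these the \emph{meet} $\wedge$ and the \emph{join} $\vee$. Both commute with left multiplication. Reversing words defines a length-preserving anti-automorphism of $M$, so every statement about prefixes has a mirror image about suffixes.

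\begin{notation}
When $x\vee y$ exists, define $x\backslash y$ by $x\vee y=x\cdot(x\backslash y)$.
\end{notation}

\subsection{Low Elements}
Lifting reduced words identifies $W$ with a subset of $M$, whose members are called \emph{simple}. For $w\in W$, write $N(w)$ for the set of positive roots that $w^{-1}$ makes negative. Then $w$ is \emph{low} if $N(w)$ lies in the non-negative span of the small roots, in the sense of Brink--Howlett, that it contains. Outside the appendix we need only the following.

\begin{thm}[\cite{DDH}, see also \cite{DH}]\label{DDH}
The set $F\subseteq M$ of low elements is finite, and contains $S\cup\{1\}$. It is closed under taking suffixes, and under all joins that exist in $M$.
\end{thm}

We set $\kappa:=\max\{\ell(f)\mid f\in F\}$, so $\kappa\geq1$. The next lemma is a standard property of Garside families \cite{DDGKM}. What matters is that the conclusion does not depend on the length of $x$.

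\begin{lemma}\label{complement}
If $f\in F$, $x\in M$ and $x\vee f$ exists, then $x\backslash f\in F$.
\end{lemma}
\begin{proof}
We induct on $\ell(x)$, the case $x=1$ being clear. Write $x=sx'$ with $s\in S$. Then $s\vee f$ exists, so by \ref{DDH} it belongs to $F$, as does its suffix $s\backslash f$. Now
\[
x\vee f=sx'\vee s(s\backslash f)=s\bigl(x'\vee(s\backslash f)\bigr).
\]
Hence $x\backslash f=x'\backslash(s\backslash f)$, which lies in $F$ by induction.
\end{proof}

\section{Perturbing Joins and Meets}\label{join meet}

A truncation is the join of a very large set, so we need estimates that do not depend on the number of terms.

\begin{notation}
For $m\geq1$, write $x\to_m y$ if $y=xf_1\cdots f_m$ for some $f_j\in F$.
\end{notation}

If $x\to_m y$, then $d(x,y)\leq m\kappa$. Conversely, since $F$ contains $S\cup\{1\}$, if $x\leq y$ and $\ell(y)-\ell(x)\leq m$, then $x\to_m y$.

\begin{lemma}\label{join}
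Let $I$ be a finite non-empty set, and suppose that $x_i\to_m y_i$ for all $i\in I$. If the $y_i$ have a common upper bound, then $\bigvee x_i\to_m\bigvee y_i$.
\end{lemma}
\begin{proof}
Suppose first that $m=1$. Set $x=\bigvee x_i$, and write $x=x_iz_i$ and $y_i=x_if_i$ with $f_i\in F$. Then
\[
x\vee y_i=x_i(z_i\vee f_i)=x\cdot(z_i\backslash f_i),
\]
and $z_i\backslash f_i\in F$ by \ref{complement}. Since $x\leq\bigvee y_i$, it follows that
\[
\textstyle\bigvee y_i=\bigvee(x\vee y_i)=x\cdot\bigvee(z_i\backslash f_i).
\]
The last join lies in $F$ by \ref{DDH}.

In general, choose chains $x_i=x_i^0\to_1\hdots\to_1x_i^m=y_i$. All terms lie below the given upper bound, so we can apply the case $m=1$ to each of the $m$ steps.
\end{proof}

The estimate for meets comes from the \emph{mirror image} of \ref{complement}.

\begin{lemma}\label{meet}
For all $x,g\in M$ and $s\in S$,
\[
x\wedge g\leq x\wedge gs\quad\mbox{and}\quad\ell(x\wedge gs)-\ell(x\wedge g)\leq\kappa .
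\]
\end{lemma}
\begin{proof}
The first statement is clear. Set $a=x\wedge g$, and write $x\wedge gs=ac$ and $g=ab$. Since $(x\wedge gs)\wedge g=a$, we have $c\wedge b=1$. Since $ac\leq abs$, there is $e\in M$ with
\[
ce=bs .
\]
Thus $e$ and $s$ are suffixes of a common element. By the mirror image of \ref{BS} they have a least common left multiple, say $c'e=b's$. By the mirror image of \ref{complement}, applied to the generator $s$, we have $\ell(c')\leq\kappa$.

Now $ce=bs$ is a left multiple of $c'e=b's$, so cancelling gives $c=hc'$ and $b=hb'$ for some $h\in M$. But $c\wedge b=1$, so $h=1$. Hence $\ell(c)=\ell(c')\leq\kappa$.
\end{proof}

\begin{cor}\label{distance}
For all $x,y\in M$,
\[
d(x,y)\leq\ell(x)+\ell(y)-2\ell(x\wedge y)\leq2\kappa\, d(x,y).
\]
\end{cor}
\begin{proof}
The middle term is the length of a path through $x\wedge y$, which gives the first inequality. By \ref{meet}, the function $\ell(x\wedge-)$ changes by at most $\kappa$ along each edge of $\Gamma$. Following a geodesic from $x$ to $y$ gives $\ell(x)-\ell(x\wedge y)\leq\kappa\,d(x,y)$. Adding the same inequality with $x$ and $y$ exchanged completes the proof.
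\end{proof}

\section{Truncations}\label{trunc}

\begin{defin}
For $g\in M$ and $k\geq0$, set
\[
D_k(g):=\{y\in M\mid y\leq g,\ \ell(y)\leq k\}.
\]
This set is finite, contains $1$, and is bounded above by $g$. Its join $g_k$ is called the $k$th \emph{truncation} of $g$.
\end{defin}

Clearly $1=g_0\leq g_1\leq\hdots$, with $g_k=g$ for all $k\geq\ell(g)$. The length of $g_k$ can be larger than $k$, and the sequence can be constant for a long time before increasing again (see \ref{not regular}). The following is the main technical result.

\begin{thm}\label{key}
For all $g\in M$, $s\in S$ and $k\geq0$, the following hold.
\begin{enumerate}
\item\label{key 1} $g_k\to_1g_{k+1}$.
\item\label{key 2} $g_k\to_\kappa(gs)_k$. In particular, $d(g_k,(gs)_k)\leq\kappa^2$.
\item\label{key 3} $sg_k\leq(sg)_{k+1}\leq sg_{k+\kappa}$. In particular, $d(sg_k,(sg)_{k+1})\leq\kappa^2$.
\end{enumerate}
\end{thm}
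\begin{proof}
(1) For $y\in D_{k+1}(g)$, set $y'=y$ if $\ell(y)\leq k$, and otherwise let $y'$ be any prefix of $y$ of length $k$. Then $y'\to_1y$, and $y\mapsto y'$ maps $D_{k+1}(g)$ onto $D_k(g)$. The claim follows from \ref{join}.

\smallskip\noindent
(2) For $y\in D_k(gs)$, set $y'=y\wedge g$. Since $y=y\wedge gs$, by \ref{meet} we have $\ell(y)-\ell(y')\leq\kappa$, and so $y'\to_\kappa y$. The map $y\mapsto y'$ takes values in $D_k(g)$. It is onto, since it fixes the subset $D_k(g)$ of $D_k(gs)$. Again the claim follows from \ref{join}.

\smallskip\noindent
(3) Since $sD_k(g)\subseteq D_{k+1}(sg)$, taking joins gives $sg_k\leq(sg)_{k+1}$.

For the other inequality, let $y\in D_{k+1}(sg)$. Both $y$ and $s$ are prefixes of $sg$, so $y\vee s$ exists, and it equals $sz$ for some $z\leq g$. By \ref{complement},
\[
1+\ell(z)=\ell(y)+\ell(y\backslash s)\leq k+1+\kappa .
\]
Hence $z\in D_{k+\kappa}(g)$, and so $y\leq sz\leq sg_{k+\kappa}$. Taking the join over all $y$ gives $(sg)_{k+1}\leq sg_{k+\kappa}$.

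Lastly, the two inequalities show that $d(sg_k,(sg)_{k+1})\leq\ell(g_{k+\kappa})-\ell(g_k)$, and this is at most $\kappa^2$ by \eqref{key 1}.
\end{proof}

\section{Proof of Semihyperbolicity}\label{proof}

\subsection{The Normal Form}
Fix once and for all a positive word for each element of $F$.

\begin{defin}\label{nf}
By \ref{key}\eqref{key 1}, each $f_k:=g_{k-1}^{-1}g_k$ lies in $F$. The \emph{truncation normal form} of $g$ is the word $\nu(g)$ obtained by concatenating the fixed words for $f_1,f_2,\hdots,f_{\ell(g)}$. We write $g(i)$ for the corresponding edge path from $1$ to $g$.
\end{defin}

This path is geodesic, it passes through every $g_k$, and each of its vertices is within $\kappa$ of some $g_k$. Although the parameter $k$ has been forgotten, the length homomorphism is enough to synchronise the paths.

\begin{thm}\label{words}
For all $g\in M$, $s\in S$ and $i\geq0$,
\[
d\bigl(g(i),(gs)(i)\bigr)\leq4\kappa^2
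\quad\mbox{and}\quad
d\bigl(s\cdot g(i),(sg)(i+1)\bigr)\leq4\kappa^2 .
\]
\end{thm}
\begin{proof}
Let $h,p\in M$, and let $q$ be a vertex on the path $\nu(h)$. Then $q=h(\ell(q))$ and $|\ell(p)-\ell(q)|\leq d(p,q)$, so
\begin{equation}\label{sync}
d\bigl(p,h(\ell(p))\bigr)\leq2\,d(p,q).
\end{equation}

If $i>\ell(g)$, the two distances in the statement are $1$ and $0$. Otherwise $\ell(g(i))=i$, and we can choose $k$ with $d(g(i),g_k)\leq\kappa$. By \ref{key},
\[
d\bigl(g(i),(gs)_k\bigr)\leq\kappa+\kappa^2
\quad\mbox{and}\quad
d\bigl(s\cdot g(i),(sg)_{k+1}\bigr)\leq\kappa+\kappa^2 .
\]
Now apply \eqref{sync} with $h=gs$ and with $h=sg$, and use $2(\kappa+\kappa^2)\leq4\kappa^2$.
\end{proof}

It is convenient to parametrise the translates of these paths by length. For $a\leq b$ and $n\in\mathbb Z$, set
\[
\gamma_{a,b}(n):=a\cdot(a^{-1}b)\bigl(\max\{0,n-\ell(a)\}\bigr).
\]
This is $1$-Lipschitz in $n$. It equals $a$ for $n\leq\ell(a)$, and equals $b$ for $n\geq\ell(b)$.

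\begin{cor}\label{legs}
Suppose that $a\leq b\leq b'$ and $a\leq a'\leq b'$. Then for all $n\in\mathbb Z$,
\[
d\bigl(\gamma_{a,b}(n),\gamma_{a',b'}(n)\bigr)\leq4\kappa^2\bigl(d(a,a')+d(b,b')\bigr).
\]
\end{cor}
\begin{proof}
First move $b$ up to $b'$, one letter at a time. By the first inequality in \ref{words}, each step moves the point by at most $4\kappa^2$.

Then move $a$ up to $a'$ in the same way, and consider a step from $c$ to $cs$, where $b'=csg$. If $n\leq\ell(c)$, the two points are $c$ and $cs$. Otherwise they are $c\cdot(sg)(i+1)$ and $cs\cdot g(i)$, where $i=n-\ell(c)-1$, so the second inequality in \ref{words} applies.
\end{proof}

\subsection{The Main Result}
Given $x,y\in M$, set $m=x\wedge y$ and $r=\ell(x)-\ell(m)$. Define an edge path that descends from $x$ to $m$, then ascends to $y$, by
\begin{equation}\label{sigma}
\sigma_{x,y}(t):=
\begin{cases}
\gamma_{m,x}\bigl(\ell(x)-t\bigr)&\mbox{if }0\leq t\leq r,\\
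\gamma_{m,y}\bigl(\ell(m)+t-r\bigr)&\mbox{if }t\geq r.
\end{cases}
\end{equation}

\begin{thm}\label{main}
The paths $\sigma_{x,y}$ have the following properties.
\begin{enumerate}
\item\label{main 1} $\sigma_{gx,gy}=g\cdot\sigma_{x,y}$ for all $g\in M$, and $\sigma_{y,x}$ is the reverse of $\sigma_{x,y}$.
\item\label{main 2} If $t$ and $t'$ are at most the length of $\sigma_{x,y}$, then
\[
\tfrac{1}{2\kappa}|t-t'|\leq d\bigl(\sigma_{x,y}(t),\sigma_{x,y}(t')\bigr)\leq|t-t'|.
\]
\item\label{main 3} For all $x,y,x',y'\in M$ and $t\geq0$,
\[
d\bigl(\sigma_{x,y}(t),\sigma_{x',y'}(t)\bigr)\leq10\kappa^3\bigl(d(x,x')+d(y,y')\bigr).
\]
\end{enumerate}
\end{thm}
\begin{proof}
(1) This follows from the definition, since $gx\wedge gy=g(x\wedge y)$.

\smallskip\noindent
(2) Each of the two legs in \eqref{sigma} is geodesic, so we need only consider a point $p$ on the first leg and a point $q$ on the second. Then $m\leq p\leq x$ and $m\leq q\leq y$, which forces $p\wedge q=m$. The subpath from $p$ to $q$ thus has length $\ell(p)+\ell(q)-2\ell(p\wedge q)$, and the claim is \ref{distance}.

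\smallskip\noindent
(3) By the triangle inequality and symmetry, we may assume that $(x',y')$ is either $(xs,y)$ or $(x,ys)$, for some $s\in S$. Set $m'=x'\wedge y'$ and $r'=\ell(x')-\ell(m')$. By \ref{meet}, $m\leq m'$ and $j:=\ell(m')-\ell(m)\leq\kappa$. Writing $e:=\ell(x')-\ell(x)\in\{0,1\}$, we have $r'=r+e-j$, and so $|r-r'|\leq\kappa$.

By \ref{legs}, for every $n$ both
\begin{equation}\label{two legs}
d\bigl(\gamma_{m,x}(n),\gamma_{m',x'}(n)\bigr)\quad\mbox{and}\quad d\bigl(\gamma_{m,y}(n),\gamma_{m',y'}(n)\bigr)
\end{equation}
are at most $4\kappa^2(\kappa+1)\leq8\kappa^3$. There are three cases.

\smallskip\noindent
(a) $t\leq\min\{r,r'\}$. Both paths are on their first leg, and the arguments in \eqref{sigma} differ by $e$. By the bound on \eqref{two legs}, the distance is at most $8\kappa^3+1$.

\smallskip\noindent
(b) $t\geq\max\{r,r'\}$. Both paths are on their second leg, and the arguments differ by $|2j-e|\leq2\kappa$. The distance is at most $8\kappa^3+2\kappa$.

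\smallskip\noindent
(c) $t$ lies between $r$ and $r'$. Then $\sigma_{x,y}(t)$ is within $\kappa$ of $m$, and $\sigma_{x',y'}(t)$ is within $\kappa$ of $m'$. The distance is at most $3\kappa$.

\smallskip
In each case the distance is at most $10\kappa^3$, as required.
\end{proof}

\begin{remark}
For $I\subseteq S$, the submonoid $M_I$ generated by $I$ is closed under prefixes, since both sides of each defining relation involve the same letters. Hence $\sigma_{x,y}$ stays in $gM_I$ whenever its endpoints do.
\end{remark}

\subsection{Geometric Corollaries}
The usual consequences of a bicombing \cite{AB,ECHLPT} now hold in every Coxeter type. We record two of them, writing $K:=10\kappa^3$.

\begin{cor}\label{cones}
Every asymptotic cone of $\Gamma$, with respect to any sequence of base points, is contractible.
\end{cor}
\begin{proof}
By \ref{main}, the rescaled paths converge to $1$-Lipschitz paths $\sigma_{x,y}\colon[0,\infty)\to X$ in the cone $X$. These satisfy the inequality \ref{main}\eqref{main 3}, and reach $y$ by time $2\kappa\,d(x,y)$. For fixed $o\in X$, the map
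\[
X\times[0,1]\to X,\qquad(y,\lambda)\mapsto\sigma_{o,y}\bigl(2\kappa\lambda\,d(o,y)\bigr)
\]
is therefore a homotopy from a constant map to the identity.
\end{proof}

By Paris \cite{Pa}, the natural map $M\to A$ is injective. We say that a loop in the Cayley graph of $A$ is \emph{bounded below} if all its vertices lie in $aM$ for some $a\in A$. No assumption is made on the distance from $a$ to the loop.

\begin{cor}\label{area}
There is a constant $C$ such that every loop of length $L$ that is bounded below has area at most $CL^2$ in the standard presentation of $A$.
\end{cor}
\begin{proof}
After translating, we have a loop $x_0,x_1,\hdots,x_L=x_0$ in $\Gamma$. Since $d(x_0,x_i)\leq L/2$, each path $\sigma_{x_0,x_i}$ has length at most $\kappa L$. By \ref{main}\eqref{main 3}, the points $\sigma_{x_0,x_i}(t)$ and $\sigma_{x_0,x_{i+1}}(t)$ can be joined by a path of length at most $K$. Doing this for all $i$ and $t$ divides the loop into at most $\kappa L^2$ loops, each of length at most $2K+2$. Only finitely many words label such loops, so their areas are uniformly bounded.
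\end{proof}

\appendix
\section{Greedy Normal Forms Revisited}\label{app}

Here we justify the first two difficulties listed in the introduction, and show that the truncation normal form need not be regular.

The \emph{greedy normal form} of $g$ is the factorisation $g=f_1f_2\cdots$ in which each $f_i$ is the greatest low prefix of $(f_1\cdots f_{i-1})^{-1}g$. It has the fewest factors among all factorisations into low elements. Indeed, by \ref{join} and induction on $k$, any prefix of $g$ that is a product of $k$ low elements is a prefix of $f_1\cdots f_k$.

We also use the following fact from \cite{Mi}. If $w_1,\hdots,w_n$ are simple, and every left descent of $w_{i+1}$ is a right descent of $w_i$ for each $i$, then $w_1$ is the greatest simple prefix of $w_1\cdots w_n$.

\begin{prop}\label{greedy fails}
In type $\widetilde A_3$ there are $g\in M$ and $s\in S$ such that, for all $n\geq1$, the greedy normal form of $g^n$ has $3n$ factors, whilst that of $g^ns$ has at most $2n+1$. Consequently, in type $\widetilde A_3\times A_1$, the greedy paths to adjacent vertices can be at arbitrarily large Hausdorff distance.
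\end{prop}
\begin{proof}
Label the generators $s_0,s_1,s_2,s_3$ cyclically, and set
\[
u=s_0s_1s_3,\qquad r=s_1s_3s_2s_1s_3,\qquad v=rs_0,\qquad g=uv .
\]
The elements $u$, $r$ and $s_1s_3s_0$ lie in finite standard parabolic subgroups, so all their inversions are small, and they are low.

The element $r$ is the reflection in $\theta=\alpha_1+\alpha_2+\alpha_3$. Its inversion set consists of the positive roots in the span of $\alpha_1,\alpha_2,\alpha_3$, other than $\alpha_2$. Hence $v$ is simple, with
\[
N(v)=N(r)\cup\{\theta+\delta\},
\]
where $\delta=\alpha_0+\theta$. The root $\theta+\delta$ dominates $\theta$, so is not small, and it is not in the span of $N(r)$. Thus $v$ is not low, and its greatest low prefix is $r$.

The left descents of $v$ are $s_1$ and $s_3$, which are right descents of $u$. The only left descent of $u$ is $s_0$, which is a right descent of both $v$ and $s_0$. By the fact above, the greatest simple prefixes of $(uv)^{j+1}$, $v(uv)^j$ and $s_0(uv)^j$ are $u$, $v$ and $s_0$ respectively. It follows that the greedy normal form of $g^n$ is the sequence $u,r,s_0$ repeated $n$ times.

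Now set $\Delta=s_1\vee s_2\vee s_3=rs_2=s_2r$. Since $\Delta$ commutes with $s_1s_3$, and $s_0$ commutes with $s_2$,
\[
gs_2=s_0\,s_1s_3\,\Delta\,s_0=s_0\,\Delta\,s_1s_3\,s_0=s_2\cdot(s_0r)(s_1s_3s_0).
\]
Further, $s_2\vee u=s_0\Delta=s_2\cdot s_0r$, so $s_0r=s_2\backslash u$ is low by \ref{complement}. Hence $g^ns_2$ is a product of $2n+1$ low elements, which proves the first statement.

For the second, adjoin a central generator $z$. The low elements are now $F\cup Fz$, and distances in the new Cayley graph are the sums of the distances in the two factors. The greedy path to $g^ns_2z^{3n}$ passes through $g^ns_2z^{2n+1}$. The $k$th vertex of the greedy path to $g^nz^{3n}$ has distance at least $(3n-k)+|k-2n-1|\geq n-1$ from this point.
\end{proof}

Recall that $M$ has \emph{type FC} if $W_I$ is finite whenever $m_{st}<\infty$ for all $s,t\in I$.

\begin{prop}\label{no two-sided}
If $M$ is not of type FC, then every subset $E\subseteq M$ that contains $S$, and is closed under prefixes and under all joins that exist, is infinite.
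\end{prop}
\begin{proof}
Choose $I$ such that $W_I$ is infinite and $m_{st}<\infty$ for all $s,t\in I$. We show by induction on length that $W_I\subseteq E$, the case of length at most one being clear.

Let $w\in W_I$ have length at least two, and suppose that some reduced word for $w$ ends in $st$. Let $v$ be the shortest element of $wW_{\{s,t\}}$. Then $\ell(v)\leq\ell(w)-2$, so $vs,vt\in E$ by induction. Since $m_{st}<\infty$, their join $v(s\vee t)$ exists, and it has $w$ as a prefix. Hence $w\in E$.
\end{proof}

\begin{example}\label{not regular}
Consider the right-angled Artin monoid on $a,b,c,z$ in which $z$ is central, $ab=ba$, and there are no other relations. A prefix of $g=a^nb^ncz^m$ that involves $c$ must contain all of $a^nb^n$. Hence
\[
g_k=(ab)^{\min\{k,n\}}\,c^{\,\varepsilon}\,z^{\min\{k,m\}},
\]
where $\varepsilon=1$ if $k>2n$, and $\varepsilon=0$ otherwise. Spelling each factor in alphabetical order, it follows that $(abz)^nz^jcz$ is a truncation normal form if and only if $j=n$. By the pumping lemma, the language $\{\nu(g)\mid g\in M\}$ is not regular. This is a defect of the particular normal form, and is not an obstruction to the biautomaticity of $M$.
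\end{example}

\end{document}
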